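\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\segment}[2]{\subsection{#2}\label{#1}}
\theoremstyle{definition}
\newtheorem{sthm}[subsection]{Theorem}
\newtheorem{sprop}[subsection]{Proposition}
\newtheorem{slm}[subsection]{Lemma}
\newtheorem{ssthm}[subsubsection]{Theorem}
\newtheorem{sscor}[subsubsection]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
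\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\DMdga}{DMdga}
\DeclareMathOperator{\DA}{DA}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\MChC}{MChC}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Fil}{Fil}

\title{Motivic points of generic complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a motivic form of the section conjecture for a class of varieties of every dimension, including simply connected ones. Let $X$ be a generic complete intersection of large codimension and large degrees in a smooth projective variety, over a field of characteristic zero. We show that every morphism of motivic dga's $C^*X\to C^*Y$ has the same infinitesimal cycle class as a unique morphism of schemes $Y\to X$. No local condition is imposed. In particular, $X$ has a rational point if and only if its motivic dga has an augmentation.

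When the ambient variety is a product of projective lines, we prove the same for morphisms of motivic Chow coalgebras, and we show that a multiplicative splitting of the relative $\ell$-adic cohomology already forces a rational point. For these varieties, in dimension at least two, the geometric fundamental group is trivial, so it is the higher homotopy which detects the points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\segment{overview}{Overview}
A smooth variety $X$ over a field $F$ has a \emph{motivic dga} $C^*X$, a commutative algebra in the infinity category $\DA(F,\QQ)$ of rational motives \cite{DS,Iw}. Following Dan-Cohen and Schlank \cite{DS}, we write $\DMdga(F,\QQ)$ for the homotopy category of such algebras. A morphism
\[
C^*X\to C^*Y
\]
in it is a \emph{motivic morphism from $Y$ to $X$}, or a \emph{motivic point of $X$} if $Y=\Spec F$. The basic question, a relative of Grothendieck's section conjecture, is whether motivic morphisms come from morphisms of schemes.

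Dan-Cohen and Schlank prove that they do when $X$ and $Y$ are finite \'etale. In positive dimension they expect only a weaker, local-to-global statement, modeled on Kim's conjecture for hyperbolic curves. Since $C^*X$ carries an entire rational homotopy type, they suggest that this statement may hold beyond the anabelian varieties. Betts and Dan-Cohen return to this suggestion in \cite[\S1.2]{BD}.

We show that the higher homotopy can indeed determine points. For sufficiently generic varieties it does so with no help from the fundamental group and with no local conditions.

\segment{intromain}{Main theorem}
Fix a field $k$ of characteristic zero, integers
\[
n\ge 1,\qquad c\ge 2n+2,
\]
and a smooth geometrically connected projective variety $Q\subset\PP^m_k$ of dimension $n+c$. Let $F$ be an extension of $k$ and let
\[
X=Q_F\cap\{f_1=\dots=f_c=0\},\qquad \deg f_j=d_j .
\]
We say that $X$ is \emph{generic} if the coefficients of the $f_j$, taken together, are algebraically independent over $k$. They need not generate $F$. For instance, if $k=\QQ$ and $F$ is $\CC$ or $\QQ_p$, a very general complete intersection is generic. We say that $X$ has \emph{large degrees} if each $d_j$ exceeds a certain bound depending only on $Q\subset\PP^m$, $n$ and $d_1,\dots,d_{j-1}$ (segments \ref{degrees} and \ref{constants}).

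Let $Y$ be smooth and connected over $F$, and let $K$ be an algebraic closure of $F(Y)$. A motivic morphism from $Y$ to $X$ has an underlying zero-cycle $z=\sum n_ix_i\in\CH_0(X_K)_\QQ$. This acts on absolute differential forms:
\[
z^*=\sum n_ix_i^*: H^0(X_K,\Om^*_{X_K/k})\to\Om^*_{K/k}.
\]
We call two motivic morphisms \emph{equivalent}, and write $\sim$, if they give the same map $z^*$. By Serre duality, this means that their zero-cycles have the same infinitesimal cycle class in $H^n(X_K,\Om^n_{X_K/k})$.

\begin{ssthm}\label{A}
Let $X$ be generic of large degrees. Then for every smooth connected $F$-scheme $Y$, the map
\[
\Hom_F(Y,X)\to\Hom_{\DMdga(F,\QQ)}(C^*X,C^*Y)/\!\sim
\]
is bijective. In particular, $X$ has a motivic point if and only if $X(F)\neq\emptyset$.
\end{ssthm}

If $Q$ is a projective space and $n\ge2$, then $X$ is geometrically simply connected. The smallest such examples are surfaces in $\PP^8$.

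\segment{introkim}{Relation to Chabauty--Kim theory}
Kim's conjecture \cite{BDKW} leads in \cite[\S1.2]{DS} to the expectation, labeled $(**_Y)$ there, that a local morphism of schemes whose motivic morphism is global should itself be global. For our varieties this holds along any extension of fields, for instance an embedding $F\subset\QQ_p$.

\begin{sscor}\label{locglob}
In the situation of theorem \ref{A}, let $F'$ be an extension of $F$. A morphism $Y_{F'}\to X_{F'}$ is defined over $F$ if and only if its motivic morphism comes from $\DMdga(F,\QQ)$.
\end{sscor}

Two limitations should be kept in mind. We differentiate with respect to the coefficients of the equations, so our results do not apply to varieties over number fields, and do not prove Kim's conjecture. Also, we do not show that equivalent motivic morphisms are equal.

\segment{introchow}{Motivic Chow coalgebras, $\ell$-adic points}
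For $Y$ proper, one may forget the homotopy coherence and work in the category $\MChC(F,\QQ)$ of commutative comonoids in Chow motives \cite[\S4]{DS}. A point of $X$ in this category is a zero-cycle $z$ of degree one with $z\times z=\Delta_*z$. Let $h\in H^1(Q,\Om^1_{Q/k})$ be the hyperplane class, and consider the condition
\[
\tag{N}
h\text{ is a linear combination of classes }a\in H^1(Q,\Om^1_{Q/k})\text{ with }a^2=0.
\]
It holds for $Q=(\PP^1)^{n+c}$.

\begin{ssthm}\label{B}
Suppose $Q$ satisfies (N), and let $X$ be generic of large degrees. Then for every smooth proper connected $F$-scheme $Y$, the map
\[
\Hom_F(Y,X)\to\Hom_{\MChC(F,\QQ)}(C_*Y,C_*X)/\!\sim
\]
is bijective.
\end{ssthm}

Under the same condition we obtain a Galois-theoretic statement, in which no algebraic cycle is given in advance.

\begin{ssthm}\label{C}
Suppose $k$ is a number field, $Q$ satisfies (N), and $F=k(B)$ for a smooth geometrically connected variety $B$. Let $X$ be generic of large degrees, and suppose it is the generic fiber of a smooth projective family $\pi:\Xx\to B$ inside $Q\times B$. If for some prime $\ell$ there is a morphism of ring objects
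\[
R\pi_*\QQ_\ell\to\QQ_\ell
\]
in $D^b_c(B,\QQ_\ell)$, then $X(F)\ne\emptyset$.
\end{ssthm}

The morphism in fact singles out one point (segment \ref{proofC}). By contrast, for $Q=(\PP^1)^{n+c}$ and $n\ge2$, the \'etale fundamental group of $X$ is the Galois group of $F$, and says nothing about $X(F)$.

\segment{method}{Retractions of the algebra of forms}
All three theorems rest on a classification of dga retractions $H^0(X_K,\Om^*_{X_K/k})\to\Om^*_{K/k}$ (theorem \ref{retr}). A retraction behaves like a distribution on $X$ with values in $n$-forms, and multiplicativity supplies many forms which annihilate it. In an exterior algebra, any product of $n+1$ annihilators of a nonzero $n$-form is zero. On the other hand, each equation $f_j$ has a volume form on its space of coefficients, and the product of these is not zero. Comparing the two facts confines the distribution to a single point, unless the retraction is degenerate in a precise sense. Degenerate retractions are excluded by homotopy coherence for theorem \ref{A}, and by (N) for theorems \ref{B} and \ref{C}.

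\segment{earlier}{Relation to earlier work}
Hain \cite{Hain} proved the section conjecture for the generic curve of genus at least $5$, and a unipotent version for generic pointed curves; see also \cite{LW}. Our theorems are in the same spirit. Betts and Dan-Cohen \cite{BD} prove finiteness results for locally geometric motivic points of certain curves over number fields.

The action of zero-cycles on forms is due to Mumford \cite{Mum}. Voisin \cite{V94} used forms on the total space of the family to show that distinct points of a very general surface of large degree in $\PP^3$ are not rationally equivalent. The injectivity in our theorems is of this known kind, and the new assertion is surjectivity. The techniques of section \ref{secforms} are also known. Twisted vector fields on the universal family come from Ein \cite{Ein} and Voisin \cite{V96}, the regularity argument comes from Green \cite{Green}, and lemma \ref{lef} is a version of the infinitesimal step in Nori's connectivity theorem \cite{Nori}.

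\section{Absolute forms on generic complete intersections}\label{secforms}

\segment{conv}{}
In this section and the next, all fields have finite transcendence degree over $k$. Let $K$ have transcendence degree $N$, and put $\La=\Om^*_{K/k}$. This is an exterior algebra on $N$ generators. We identify $\La^N$ with $K$.

Let $V\subset\PP^m_K$ be smooth and projective of dimension $v$. We write $\Om_V=\Om_{V/k}$, and $\Tt_V$ for its dual. There is an exact sequence
\[
0\to\La^1\otimes\Oo_V\to\Om_V\to\Om_{V/K}\to0,
\]
so $\Om_V^{N+v}$ is the usual canonical bundle $\om_V$. A \emph{form} on $V$ is a global section $\be$ of $\Om^*_V$. For $y\in V(K)$ we distinguish the value $\be(y)$, in the fiber of $\Om^*_V$, from its image $y^*\be\in\La$.

The \emph{Gysin map} of a smooth closed subvariety $V'\subset V$ of codimension $r$,
\[
H^q(V',\Om^p_{V'})\to H^{q+r}(V,\Om_V^{p+r}),
\]
is the transpose of restriction under Serre duality. It is transitive and satisfies the projection formula. For a smooth hypersurface section $D$ of degree $d$, it is the boundary map of the residue sequence
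\[
0\to\Om_V^{p+1}\to\Om_V^{p+1}(\log D)\xrightarrow{\Res}\Om^p_D\to0,
\]
up to sign. Here and below, unspecified signs depend only on degrees. If $\Gg=\Tt_V(-\log D)$ is the dual of $\Om_V(\log D)$, contraction gives
\begin{equation}\label{contract}
\ext^p\Gg\otimes\om_V(d)\cong\Om_V^{N+v-p}(\log D).
\end{equation}

\begin{slm}\label{key}
Let $V\subset\PP^m$ be smooth, projective and geometrically connected of dimension $v\ge2$ over a field $K_0$, and let $e\ge1$. For every sufficiently large $b$, and then every sufficiently large $d$, the following holds. Let $K$ be any extension of $K_0$, and let $f$ be a homogeneous polynomial of degree $d$ over $K$ whose coefficients are algebraically independent over $K_0$. Put $D=V_K\cap\{f=0\}$ and $\Gg=\Tt_{V_K}(-\log D)$. Then for $0\le p\le e$:
\begin{enumerate}
\item $\Gg(b)$ and $\ext^p\Gg\otimes\om_V(d-1)$ are globally generated;
\item $\ext^p\Gg\otimes\om_V(d)$ has no higher cohomology;
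\item its sections are spanned by the products $g\,w_1\wedge\dots\wedge w_p$, with $w_i\in H^0(\Gg(b))$ and $g\in H^0(\om_V(d-pb))$.
\end{enumerate}
\end{slm}

\begin{proof}
Let $\Dd$ be the Atiyah algebra of $\Oo(1)$ on $V_K$ relative to $k$. It is an extension of $\Tt_{V_K}$ by $\Oo$, and it acts on $\Oo(d)$. A vector field tangent to $D$ has a unique lift to $\Dd$ which kills $f$. So $\Gg$ is the kernel of the map $\Dd\to\Oo(d)$, $\partial\mapsto\partial f$.

The bundle $\Dd$ is an extension of $\Dd_0\otimes_{K_0}K$ by $\Der_{K_0}(K)\otimes\Oo$, where $\Dd_0$ is the corresponding Atiyah algebra on $V$. Consider the vector bundle
\[
\Mm=\ker\big(\Der_{K_0}(K)\otimes\Oo_{\PP^m}\to\Oo_{\PP^m}(d)\big),
\]
the map being differentiation of the coefficients of $f$. By algebraic independence, this map is surjective on global sections. Hence $\Mm$ is $1$-regular in the sense of Castelnuovo and Mumford, and there is an exact sequence
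\[
0\to\Mm|_{V_K}\to\Gg\to\Dd_0\otimes_{K_0}K\to0 .
\]
Thus $\Gg^{\otimes p}\otimes\om_V$ has a filtration with quotients $\Mm^{\otimes i}\otimes\Dd_0^{\otimes(p-i)}\otimes\om_V$. Tensoring with $\Mm$ raises regularity by at most one \cite[\S1.8]{Laz}. So for all $b$ beyond a bound independent of $d$, $f$ and $K$, the sheaves $\Gg$ and $\Gg^{\otimes p}\otimes\om_V$ ($p\le e$) are $b$-regular. Exterior powers are summands of tensor powers, so (1) and (2) hold for $d>b$.

Choose $\rho\ge1$ such that $\Oo_V$ is $\rho$-regular. If $\Ee$ is an $a$-regular bundle on $V_K$, the kernel of $H^0(\Ee(a))\otimes\Oo_V(-a)\to\Ee$ is $(a+\rho)$-regular. So $\Gg$ has a resolution beginning with $H^0(\Gg(b))\otimes\Oo_V(-b)$, whose $i$th term is a sum of copies of $\Oo_V(-b-i\rho)$. Tensoring it with a $b$-regular bundle $\Ff$, we find that
\[
H^0(\Gg(b))\otimes H^0(\Ff(t))\to H^0(\Gg\otimes\Ff(t+b))
\]
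is surjective for $t\ge b+\rho v$. Taking $\Ff=\Gg^{\otimes i}\otimes\om_V$ for $i<p$ gives (3).
\end{proof}

\segment{degrees}{}
Now let $X$ be generic over $K$. For $J\subset\{1,\dots,c\}$, let $X_J\subset Q_K$ be cut out by the $f_j$ with $j\in J$. It is smooth and geometrically connected by Bertini's theorem. We abbreviate
\[
Q_j=X_{\{j\}},\qquad X^{(j)}=X_{\{1,\dots,c\}\setminus\{j\}},\qquad P=X^{(c)}.
\]
We require $d_j$ to be large enough that lemma \ref{key}, with $e=\dim Q$, applies to $f_j$ on $X_J$ for every $J\subset\{1,\dots,j-1\}$. Here $K_0$ is generated over $k$ by the coefficients of the equations of $X_J$. One more condition on $d_c$ is imposed in segment \ref{constants}. All these bounds are unaffected by extending $k$.

Let $G_J$ be the Gysin map of $X_J\subset Q_K$, and $G$ that of $X$. We call a form $\be$ on $X$ \emph{primitive} if $G(\be)=0$. The primitive forms are a $\La$-submodule.

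\begin{slm}\label{lef}
For $p\le\dim Q$, the restriction
\[
H^q(Q_K,\Om^p)\to H^q(X_J,\Om^p)
\]
is injective if $q\le\dim X_J$ and bijective if $q<\dim X_J$. Consequently:
\begin{enumerate}
\item $G_J:H^0(X_J,\Om^N)\to H^{|J|}(Q_K,\Om^{N+|J|})$ is surjective;
\item the primitive $N$-forms on $X$ are exactly the residues of sections of $\Om_P^{N+1}(\log X)$.
\end{enumerate}
The statements about $X_J$ hold over any field containing the coefficients of its equations.
\end{slm}

\begin{proof}
Impose the equations in increasing order. At a step $D\subset V$, the kernel of $\Om_V^p\to\Om^p_D$ is $\Om^p_V(\log D)(-D)$. Its Serre dual is $\ext^p\Gg\otimes\om_V(d)$, so by lemma \ref{key}(2) it has no cohomology in degrees less than $\dim V$. This proves the first assertion. Part (1) is the transpose of the case $p=q=\dim X_J$. The case $X_J=P$, $p=q=n$ shows that the Gysin map $H^1(P,\Om^{N+1})\to H^c(Q_K,\Om^{N+c})$ is bijective, and (2) follows from the residue sequence.
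\end{proof}

\segment{H}{Forms attached to one equation}
Let $N_j$ be the number of coefficients of $f_j$, let $K_j$ be the field they generate over $k$, and let $\vol_j\in\La^{N_j}$ be the product of their differentials. Genericity gives
\begin{equation}\label{vol}
\vol_1\wedge\dots\wedge\vol_c\ne0 .
\end{equation}
Over $K_j$, the bundle $\Om^{N_j+1}_{Q_{K_j}}(\log Q_j)(-1)$ is globally generated, by \eqref{contract} and lemma \ref{key}(1). Take the residues of its sections, pull them back to $K$, and let
\[
H_j'\subset H^0\big(Q_j,\Om^{N_j}_{Q_j}(-1)\big)
\]
be their $K$-span. Let $H_j\subset H^0(Q_j,\Om_{Q_j}^{N_j})$ be spanned by the products of elements of $H'_j$ with linear polynomials. We use the same notation after restricting to subvarieties. These spaces have the following properties.

\begin{enumerate}
\item The subsheaf generated by $H'_j$ contains $\vol_j\otimes\Oo(-1)$, since the residue map is surjective on sheaves.
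\item For distinct $y,y'\in Q_j(K)$, some $\be\in H_j$ has $\be(y)=\vol_j$ and $\be(y')=0$. This follows from (1). In particular, for $x\in X(K)$, the map $x^*|_{H_1}$ is nonzero and determines $x$.
\item If $u$ is a local function vanishing at $y$, some $\be\in H_j$ has $\be(y)=0$ and $(d\be)(y)=du(y)\wedge\vol_j$. Indeed, $du(y)$ depends only on $u$ modulo $\mathfrak m_y^2$, so we may assume $u=l/l_0$ with $l,l_0$ linear. Take $\be=l\be'$, where $(l_0\be')(y)=\vol_j$.
\item If $\be\in H_j$ and $\sigma$ is a form on $X^{(j)}$, then $\be\wedge\sigma$ is primitive on $X$, since it is the residue of a logarithmic form on $(X^{(j)},X)$.
\end{enumerate}

\section{Retractions of the algebra of forms}

In this section $K$ is algebraically closed, and $X$ is generic of large degrees over $K$. A \emph{retraction} is a homomorphism of graded $\La$-algebras
\[
\al:H^0(X,\Om^*_X)\to\La
\]
which commutes with the exterior derivative. We call it \emph{degenerate} if it kills all primitive forms. A degenerate retraction kills every $H_j$, by \ref{H}(4).

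\begin{sthm}\label{retr}
Every nondegenerate retraction is equal to $x^*$ for a unique $x\in X(K)$.
\end{sthm}

Uniqueness is \ref{H}(2). The proof of existence occupies the rest of this section.

\begin{slm}\label{nil}
Let $E$ be a finite dimensional vector space, $R$ a commutative $K$-algebra, $M$ an $R$-module, and $\phi\in\ext^pE\otimes M$. Suppose $\ga_0,\dots,\ga_p\in\ext^*E\otimes R$ are homogeneous for the exterior degree and kill $\phi$. Then every coefficient of $\ga_0\cdots\ga_p$ kills every coefficient of $\phi$.
\end{slm}

\begin{proof}
Let $I$ be the ideal generated by the $\ga_i$, and let $\iota$ be contraction with an element of $E^\vee$. By the Leibniz rule, $\iota(I^r)\subset I^{r-1}$. Suppose $I^r\psi=0$. For homogeneous $a\in I^r$ we have $a\,\iota\psi=\pm\iota(a)\psi$, and this is killed by $I$. So $I^{r+1}\iota\psi=0$. Hence $I^{p+1}$ kills the $p$-fold contractions of $\phi$, which are its coefficients.
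\end{proof}

\segment{constants}{Choice of constants}
Recall that $X$ is a hypersurface section of degree $d_c$ in the variety $P$, of dimension $n+1$. Put
\[
S=K[x_0,\dots,x_m],\qquad R=\bigoplus_t H^0(P,\Oo(t)),\qquad \Gg=\Tt_P(-\log X).
\]
Choose $b$ as in lemma \ref{key} for $P$, and so large that $S_t\to R_t$ is surjective for $t\ge b$ and the ideal of $P$ is generated in degrees at most $b$. Put $s=1+\max_{j<c}N_j$.

By the effective Nullstellensatz \cite{Kol}, there is an integer $r$, depending only on $m$ and $(n+1)sb$, such that
\[
(\sqrt{\mathfrak a}\,)^r\subset\mathfrak a
\]
for every homogeneous ideal $\mathfrak a\subset S$ generated in degrees at most $(n+1)sb$. None of $b,s,r$ depends on $d_c$ or $K$. We require that lemma \ref{key} hold for this $b$ and $d=d_c$, and that
\begin{equation}\label{big}
t:=d_c-nb\ \ge\ r+sb+n+3 .
\end{equation}

We will use the following facts for $t'\ge n+3$. The bundle $\om_P(t')$ is globally generated, and $H^0(\om_P(t'))=S_1\cdot H^0(\om_P(t'-1))$. Moreover, the sections vanishing at a point $x$ are spanned by the products $lg$, with $l\in S_1$ vanishing at $x$. These follow from Kodaira vanishing and the Koszul complex of the linear polynomials in question, which is exact outside at most one point.

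\segment{phi}{}
Let $\al$ be a nondegenerate retraction. We apply it also to forms on $P$, by restricting them to $X$. Put
\[
E=H^0(P,\Gg(b))^\vee,\qquad M=\bigoplus_{t'} H^0(P,\om_P(t'))^\vee .
\]
Then $M$ is an $R$-module. Define $\phi\in\ext^nE\otimes H^0(\om_P(t))^\vee$ by
\[
\phi(w_1,\dots,w_n;g)=\al\big(\Res(g\,w_1\wedge\dots\wedge w_n)\big)\in\La^N=K,
\]
using \eqref{contract}. Since $\al$ is nonzero on some primitive form, and the pairing $\La^p\times\La^{N-p}\to\La^N$ is perfect, it is nonzero on a primitive $N$-form. So $\phi\ne0$, by lemmas \ref{lef}(2) and \ref{key}(3).

A section $\ga$ of $\Om^p_P(i)$ can be evaluated on $p$ sections of $\Gg(b)$. This gives an element $\tilde\ga\in\ext^pE\otimes R_{pb+i}$. We claim that for every $p$-form $\ga$ on $P$,
\begin{equation}\label{ann}
\al(\ga)=0\quad\Longrightarrow\quad\tilde\ga\,\phi=0 .
\end{equation}
Indeed, let $\sigma=g\,w_1\wedge\dots\wedge w_{n+p}$ with $g\in H^0(\om_P(t-pb))$. Under \eqref{contract}, contraction with $\ga$ corresponds to multiplication by $\ga$. Therefore
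\[
(\tilde\ga\phi)(w_1,\dots,w_{n+p};g)=\pm\al\big(\Res(\ga\wedge\sigma)\big)=\pm\al(\ga)\wedge\al(\Res\sigma)=0 .
\]

For $y\in P(K)$, trivialize $\Oo(1)$ at $y$. The value $\tilde\ga(y)\in\ext^*E$ is the image of $\ga(y)$ under the map induced by a linear map $\Om_P|_y\to E$. As $\Gg(b)$ is globally generated, this linear map is injective if $y\notin X$, and factors through an injection of $\Om_X|_y$ if $y\in X$. In both cases $\La$ embeds in $\ext^*E$.

\segment{support}{The support}
Let $\Gamma$ be the set of forms $\be-\al(\be)$, where $\be$ is a form on $P$ of degree between $1$ and $s$. Let $\mathfrak a\subset S$ be generated by the ideal of $P$ and by lifts of the coefficients of all products $\tilde\ga_0\cdots\tilde\ga_n$ with $\ga_i\in\Gamma$. It is generated in degrees at most $(n+1)sb$. By \eqref{ann} and lemma \ref{nil}, $\mathfrak a\phi=0$.

We claim that $\mathfrak a$ has at most one zero in $\PP^m$. Suppose $y\ne y'$ are zeros. They lie on $P$. For $1\le j\le 2n+1$, which implies $j<c$, choose $\be_j\in H_j$ with $\be_j(y)=\vol_j$ and $\be_j(y')=0$. Put $a_j=\al(\be_j)$ and $\ga_j=\be_j-a_j$. Since $\tilde\ga_j(y')=-a_j$, any product of $n+1$ of the $a_j$ is zero in $\La$. Any product of $n+1$ of the $\tilde\ga_j(y)$ is zero as well. Hence
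\[
\vol_1\wedge\dots\wedge\vol_{2n+1}=\prod_{j=1}^{2n+1}\big(\tilde\ga_j(y)+a_j\big)=0,
\]
contradicting \eqref{vol}.

So $\mathfrak p=\sqrt{\mathfrak a}$ is the irrelevant ideal or the ideal of a point, and $\mathfrak p^r\phi=0$. Choose linear polynomials $l_1,\dots,l_q\in\mathfrak p$, with $q\ge 0$ maximal, such that
\[
\phi_0:=l_1\cdots l_q\,\phi\ne0 .
\]
Then $q<r$ and $\mathfrak p\phi_0=0$. By \eqref{big} and the facts recalled after it, $\mathfrak p$ is the ideal of a point $x\in P(K)$, and
\[
\phi_0=\psi\otimes(\text{evaluation at }x),\qquad 0\ne\psi\in\ext^nE .
\]
Evaluating $\tilde\ga\phi_0=0$ on a section which is nonzero at $x$, we obtain
\begin{equation}\label{psi}
\tilde\ga(x)\wedge\psi=0\qquad\text{for all }\ga\in\Gamma .
\end{equation}

\segment{point}{Forms of small degree}
Let $\Nn\subset E$ be the image of the space of differentials $du(x)$, with $u(x)=0$. By segment \ref{phi}, $\Nn\cap\La^1=0$, and $\Nn$ has dimension $n+1$ if $x\notin X$ and $n$ if $x\in X$. Choose a complement of $\Nn$ in $E$ containing $\La^1$, and grade $\ext^*E$ by the number of factors from $\Nn$. Let $\psi'$ be the highest nonzero component of $\psi$.

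Let $\nu\in\Nn$ and $1\le j\le n+2$. Note that $j<c$. By \ref{H}(3) there is $\be\in H_j$ with $\be(x)=0$ such that $(d\be)(x)$ has image $\nu\wedge\vol_j$. Applying \eqref{psi} to $d\be-\al(d\be)$ gives
\begin{equation}\label{dbeta}
\big(\nu\wedge\vol_j-\al(d\be)\big)\wedge\psi=0 .
\end{equation}
The highest component of this equation is $\vol_j\wedge\nu\wedge\psi'=0$. So the $(n+1)$-form $\nu\wedge\psi'$ is killed by $\vol_1,\dots,\vol_{n+2}$. By lemma \ref{nil} and \eqref{vol}, it is zero. This holds for every $\nu\in\Nn$, while $\psi'$ is a nonzero $n$-form. It follows that $\dim\Nn=n$, so that $x\in X$, and that $\psi'$ spans $\ext^n\Nn$. In particular,
\begin{equation}\label{free}
\text{no nonzero element of $\La$ kills $\psi$.}
\end{equation}

Since $\be(x)=0$, equations \eqref{psi} and \eqref{free} give $\al(\be)=0$. Hence $\al(d\be)=d\al(\be)=0$. Now \eqref{dbeta} and lemma \ref{nil} give $\nu\wedge\psi=0$ for every $\nu\in\Nn$, so $\psi$ itself spans $\ext^n\Nn$. Equation \eqref{psi} then says that $x^*\ga=0$ for $\ga\in\Gamma$. That is,
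\begin{equation}\label{small}
\al(\be)=x^*\be\qquad\text{for all forms $\be$ on $P$ of degree at most $s$.}
\end{equation}

\segment{prim}{Primitive forms}
We next show that $q=0$. Otherwise, choose $\be'\in H'_1$ with $\be'(x)=\vol_1$. The form $l_1\be'$ vanishes at $x$, so $l_1\tilde\be'\phi=0$ by \eqref{small} and \eqref{ann}. Then $\tilde\be'\phi_0=0$, so $\vol_1\wedge\psi=0$. This contradicts \eqref{free}.

Thus $\phi(w_1,\dots,w_n;g)$ is a constant multiple of $g(x)\det(\nu_i(w_j))$, where $\nu_1,\dots,\nu_n$ is a basis of $\Nn$. The fiber of $\Om_X^{N+n}$ at $x$ is $\nu_1\wedge\dots\wedge\nu_n\wedge\La^N$, and $x^*\nu_i=0$. So $x^*\Res(g\,w_1\wedge\dots\wedge w_n)$ is a nonzero constant multiple of the same expression. Hence there is $\mu\in K$ with $\al=\mu x^*$ on all primitive $N$-forms.

Choose $\be\in H_1$ with $\be(x)=\vol_1$, and $\eta\in\La^{N-N_1}$ with $\vol_1\wedge\eta\ne0$. The $N$-form $\be\wedge\eta$ is primitive, and by \eqref{small} both $\al$ and $x^*$ send it to $\vol_1\wedge\eta$. So $\mu=1$.

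\segment{end}{End of the proof of theorem \ref{retr}}
Let $j\le n+1$, and let $\sigma$ be an $(N-N_j)$-form on $X^{(j)}$. Choose $\be\in H_j$ with $\be(x)=\vol_j$, so that $\al(\be)=x^*\be=\vol_j$. As $\be\wedge\sigma$ is primitive,
\[
\al(\vol_j\wedge\sigma)=\al(\be\wedge\sigma)=x^*(\be\wedge\sigma)=x^*(\vol_j\wedge\sigma).
\]
We claim that these forms $\vol_j\wedge\sigma$ span the $N$-forms on $X$ modulo the primitive ones. It suffices to show that their images under $G$ span
\[
H^c(Q_K,\Om^{N+c})=\bigoplus_{i=0}^nH^c(Q,\Om_{Q/k}^{c+i})\otimes_k\La^{N-i}.
\]
Extend the coefficients of $f_1,\dots,f_c$ to a transcendence basis of $K$. A monomial of degree $N-i\ge N-n$ in the differentials of this basis has the form $\vol_j\wedge\eta$ for some $j\le n+1$. By the hard Lefschetz theorem, and since $c\ge n+1$, every class in $H^c(Q,\Om_{Q/k}^{c+i})$ has the form $ha$ with $a\in H^{c-1}(Q,\Om_{Q/k}^{c+i-1})$.

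Apply lemma \ref{lef}(1) to $X^{(j)}$, over the field generated by the basis elements other than the coefficients of $f_j$. We obtain an $(N-N_j)$-form $\sigma$ on $X^{(j)}$ with Gysin image $a\otimes\eta$. Gysin maps are composites of residue boundary maps, so they commute with extension of the field. Hence
\[
G(\vol_j\wedge\sigma)=\pm d_j\,ha\otimes(\vol_j\wedge\eta),
\]
which proves the claim.

So $\al=x^*$ on $N$-forms. Multiplying by elements of $\La$ gives the same in lower degrees, and both maps are zero in higher degrees. \qed

\section{Main theorem}

We now show that the retraction attached to a motivic point is nondegenerate. In this section $K$ is an algebraically closed extension of $k$ of any transcendence degree. We regard $\La=\Om^*_{K/k}$ and $\Aa_V=\Om^*_{V/k}$ as commutative dga's with \emph{zero} differential. We first record the Hodge realization in the form we need.

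\begin{sprop}\label{real}
There is an exact symmetric monoidal functor $\rho$ from $\DA(K,\QQ)$ to the infinity category of $\La$-modules, with equivalences of commutative algebras
\[
\rho(C^*V)\simeq R\Gamma(V,\Aa_V),
\]
natural in the smooth projective variety $V$.
\end{sprop}

\begin{proof}
For a smooth separated $V$ of finite type, choose a smooth compactification $\overline V$ with simple normal crossings boundary $D$. Consider the commutative $\La$-algebra
\[
A(V)=R\Gamma\big(\overline V,\Om^*_{\overline V/k}(\log D)\big).
\]
Filter the sheaf by the $\La$-submodules generated by forms of degree at most $p$. This gives a natural finite filtration of $A(V)$ with graded pieces
\[
\La\otimes_KR\Gamma\big(\overline V,\Om^p_{\overline V/K}(\log D)\big)[-p].
\]
By Deligne \cite{Del}, these are the graded pieces of the de Rham cohomology of $V/K$ for the Hodge filtration, tensored with $\La$. So $A(V)$ is a perfect $\La$-module, independent of the compactification. It becomes functorial on passing to the colimit over compactifications. By strictness of the Hodge filtration, it inherits from de Rham cohomology homotopy invariance, Nisnevich excision and the K\"unneth formula. Its reduced value on $\PP^1$ is the invertible module $\La[-2]$.

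By the universal property of the stable motivic homotopy category \cite[Corollary 2.39]{Rob}, the symmetric monoidal functor $V\mapsto A(V)^\vee$ extends to a colimit-preserving symmetric monoidal functor on $\SH(K)$. This factors through $\SH(K)_\QQ$, which is $\DA(K,\QQ)$ because $-1$ is a square in $K$ \cite[\S16.2]{CD}. Finally, $C^*V$ is the dual of the motive of $V$, with the algebra structure induced by the diagonal.
\end{proof}

\segment{reduce}{}
For $V$ smooth and projective, $\Hom_{\DA}(C^*V,\QQ(0))=\CH_0(V)_\QQ$, and $\rho(z)$ acts on forms by $z^*$. In particular $z^*$ depends only on the rational equivalence class of $z$. It is $\La$-linear and commutes with the exterior derivative. If $z$ has degree one and $z\times z=\Delta_*z$, then $z^*$ is also unital and multiplicative, as we see by applying both cycles to $\pr_1^*\be\wedge\pr_2^*\be'$.

Let $z$ be such a cycle on $X$, which is generic of large degrees over $K$. Then
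\begin{equation}\label{dich}
\text{either $z^*=x^*$ for a unique $x\in X(K)$, or $z^*$ kills every $H_j$.}
\end{equation}
Indeed, theorem \ref{retr} applies over each algebraically closed subfield of finite transcendence degree over which $X$ and a representative of $z$ are defined. By \ref{H}(2), both the alternative and the point are determined by $z^*|_{H_1}$, so they do not depend on the subfield. Every form on $X$ comes from such a subfield.

\begin{sprop}\label{nondeg}
If $z$ underlies a morphism of commutative algebras $C^*X\to\QQ(0)$ in $\DA(K,\QQ)$, then $z^*$ does not kill all of $H_1,\dots,H_{n+1}$.
\end{sprop}

\begin{proof}
We adapt the cup-length argument of Lusternik--Schnirelmann theory. Write $\Aa=\Aa_X$ and $A=R\Gamma(X,\Aa)$. For $1\le j\le n+1$, let $C_j$ be the cofiber of the multiplication map
\[
H_j\otimes_K\Aa[-N_j]\to\Aa,
\]
and let $C=C_1\otimes_\Aa\dots\otimes_\Aa C_{n+1}$. There is a natural map $\La\to R\Gamma(X,C)$.

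Being projective of dimension $n$, the variety $X$ has a cover by affine opens $U_1,\dots,U_{n+1}$. By \ref{H}(1), $\vol_j$ is an $\Oo(U_j)$-linear combination of elements of $H_j$ on $U_j$. So its class in $H^{N_j}(X,C_j)$ vanishes on $U_j$, and lifts to a class with support in $X\setminus U_j$. The product of these lifts has empty support. Hence $\vol_1\wedge\dots\wedge\vol_{n+1}$ maps to zero in $H^*(X,C)$.

On the other hand, $R\Gamma$ is a symmetric monoidal functor from the thick subcategory generated by $\Aa$ to $A$-modules. Proposition \ref{real} gives a morphism of commutative $\La$-algebras $A\to\La$. Base change along it gives
\[
R\Gamma(X,C)\otimes_A\La\simeq\bigotimes_{j=1}^{n+1}\operatorname{cofib}\big(H_j\otimes_K\La[-N_j]\xrightarrow{z^*}\La\big),
\]
the tensor product on the right being over $\La$. If $z^*$ kills each $H_j$, these maps are null, since their sources are free. Then $\La\to R\Gamma(X,C)$ has a left inverse, and so $\vol_1\wedge\dots\wedge\vol_{n+1}=0$. This contradicts \eqref{vol}.
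\end{proof}

\segment{proofA}{Proof of theorem \ref{A}}
Let $K$ be an algebraic closure of $F(Y)$. A motivic morphism from $Y$ to $X$ restricts to a motivic point of $X_K$. Its zero-cycle $z$ has degree one, satisfies $z\times z=\Delta_*z$, and comes from $X_{F(Y)}$. By \eqref{dich} and proposition \ref{nondeg}, $z^*=x^*$ for a unique $x\in X(K)$. By uniqueness, $x$ is fixed by the Galois group of $K/F(Y)$. So it is a rational map from $Y$ to $X$.

By \ref{H}(2), distinct geometric points of $X$ are not rationally equivalent. Thus $X$ contains no rational curves over any field, and a rational map from a smooth variety to $X$ is a morphism \cite[Corollary 1.44]{Deb}. This proves surjectivity. Injectivity follows from \ref{H}(2), since a morphism is determined by its value at the generic point. \qed

\segment{proofcor}{Proof of corollary \ref{locglob}}
Suppose the motivic morphism of $g':Y_{F'}\to X_{F'}$ is the base change of a motivic morphism over $F$. The latter is equivalent to some $g:Y\to X$. The space $H_1$ is spanned by forms defined over $F$, so at each geometric generic point of $Y_{F'}$ the morphisms $g'$ and $g_{F'}$ act in the same way on $H_1$. By \ref{H}(2) they are equal. The converse is clear. \qed

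\section{Motivic Chow coalgebras and $\ell$-adic points}

Throughout this section $Q$ satisfies (N), and $X$ is generic of large degrees.

\begin{sthm}\label{bij}
Let $K$ be algebraically closed, of finite transcendence degree over $k$, and suppose $X$ is defined over $K$. Then $x\mapsto x^*$ is a bijection from $X(K)$ to the set of retractions.
\end{sthm}

\begin{proof}
By theorem \ref{retr}, we need only exclude a degenerate retraction $\al$. Write $G_j$ for the Gysin map of $Q_j$. For forms $\be_j$ on $Q_j$ we have
\begin{equation}\label{prod}
G(\be_1\wedge\dots\wedge\be_c)=\pm G_1(\be_1)\cdots G_c(\be_c).
\end{equation}
This follows by induction from the projection formula, because the residue sequence of $Q_c\subset Q_K$ restricts to that of $X\subset P$. Also $G_j(1)=\pm d_jh$.

For $j=1,2$ and $a\in H^1(Q,\Om^1_{Q/k})$, lemma \ref{lef}(1) over $K_j$ gives an $N_j$-form $\be_j(a)$ on $Q_j$ with $G_j(\be_j(a))=a\otimes\vol_j$. We choose it linearly in $a$. If $u$ is a coefficient of $f_j$, then $du\wedge\be_j(a)$ is primitive on $X$ by \eqref{prod}. So $du\wedge\al(\be_j(a))=0$ for all such $u$, and therefore
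\[
\al(\be_j(a))=\lambda_j(a)\,\vol_j
\]
for a $k$-linear function $\lambda_j$ with values in $K$. For a suitable sign, $d_j\be_j(h)\pm\vol_j$ is primitive. Hence $\lambda_j(h)\ne0$.

By \eqref{prod}, the form $\be_1(a)\wedge\be_2(h)-\be_1(h)\wedge\be_2(a)$ is primitive. So $\lambda_1(a)\lambda_2(h)=\lambda_1(h)\lambda_2(a)$, and $\lambda_2$ is a nonzero multiple of $\lambda_1$. If $a^2=0$, then $\be_1(a)\wedge\be_2(a)$ is primitive, so $\lambda_1(a)=0$. Condition (N) now gives $\lambda_1(h)=0$, a contradiction.
\end{proof}

\segment{proofB}{Proof of theorem \ref{B}}
At the geometric generic point of $Y$, a morphism of motivic Chow coalgebras gives a zero-cycle $z$ of degree one with $z\times z=\Delta_*z$. By theorem \ref{bij}, the first alternative holds in \eqref{dich}. We conclude as in segment \ref{proofA}. \qed

\segment{ambient}{}
We turn to the setting of theorem \ref{C}. Let $L$ be an extension of $k$. We call a cohomology class on $\Xx_L$ \emph{ambient} if, over some dense open $B'\subset B_L$, it is the restriction of a class on $Q\times B'$. A point $x\in X(L(B))$ spreads to a section over a dense open, where it has a class $[x]$. We call a class $\zeta$ of degree $2n$ \emph{group-like} if it has degree one on the fibers and
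\[
\pr_1^*\zeta\cup\pr_2^*\zeta=\pr_1^*\zeta\cup[\Delta]\qquad\text{on }\Xx\times_B\Xx .
\]

\begin{slm}\label{dR}
\begin{enumerate}
\item If $\zeta\in\Fil^nH^{2n}_\dR(\Xx_L/L)$ is group-like, there is $x\in X(L(B))$ such that $\zeta-[x]$ is ambient.
\item If $x,x'\in X(L(B))$ and the de Rham class $[x]-[x']$ is ambient, then $x=x'$.
\end{enumerate}
\end{slm}

\begin{proof}
We apply the preceding results with $L$ in place of $k$, and write $X$ and $Q$ for the varieties over $L(B)$. Let $K$ be an algebraic closure of $L(B)$. The Hodge filtration is computed by the logarithmic complex of a compactification \cite{Del}. Restricting this complex to the generic fiber gives maps
\[
\Fil^nH^{2n}_\dR(\Xx_L/L)\to\HH^{2n}(X,\Om_X^{\ge n})\to H^n(X,\Om^n_X).
\]
Such maps are compatible with products, pullbacks and cycle classes. Write $\delta(\zeta)$ for the image of $\zeta$. It is killed by the exterior derivative.

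(1) For a $p$-form $\be$ on $X_K$, put $\al(\be)=\int\be\cup\delta(\zeta)$, where
\[
\textstyle\int:H^n(X_K,\Om^{n+p})\to\La^p
\]
is integration along the fiber. Then $\al$ is $\La$-linear, unital, and commutes with the exterior derivative. Multiplying the group-like identity by $\pr_1^*\be\wedge\pr_2^*\be'$ and integrating over $X\times X$ shows that $\al$ is multiplicative. By theorem \ref{bij}, $\al=x^*$ for a unique $x\in X(K)$, and by uniqueness $x$ is defined over $L(B)$. Serre duality gives $\delta(\zeta)=\delta([x])$.

So on the generic fiber $\zeta-[x]$ comes from $\HH^{2n}(X,\Om_X^{\ge n+1})$. By lemma \ref{lef}, for $p\ge n+1$ the restriction $H^q(Q,\Om^p)\to H^q(X,\Om^p)$ is surjective if $p+q=2n$ and injective if $p+q=2n+1$. Hence
\[
\HH^{2n}(Q,\Om_Q^{\ge n+1})\to\HH^{2n}(X,\Om_X^{\ge n+1})
\]
is surjective. Spreading out, we find that $\zeta-[x]$ is ambient.

(2) By strictness of the Hodge filtration, $[x]-[x']$ comes from a class in $\Fil^nH^{2n}_\dR(Q\times B')$. So $\delta([x])-\delta([x'])$ comes from $H^n(Q,\Om^n)$, and pairs to zero with every primitive $N$-form. Thus $x^*$ and $x'^*$ agree on $H_1\wedge\La^{N-N_1}$, and hence on $H_1$. By \ref{H}(2), $x=x'$.
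\end{proof}

\segment{proofC}{Proof of theorem \ref{C}}
By relative Poincar\'e duality and the K\"unneth formula, a morphism of ring objects $R\pi_*\QQ_\ell\to\QQ_\ell$ is a group-like class in $H^{2n}(\Xx,\QQ_\ell(n))$. Let $\zeta$ be its image in $H^{2n}(\Xx_{\overline k},\QQ_\ell(n))$, which is Galois invariant. We show that there is a unique $x\in X(F)$ such that $\zeta-[x]$ is ambient.

Let $L$ be the completion of $k$ at a place above $\ell$. The de Rham comparison isomorphism holds for all varieties over $L$, proper or not, and respects pullbacks, products, filtrations and Chern classes \cite{Bei}. It therefore respects cycle classes on smooth varieties, and takes $\zeta$ to a group-like class in $\Fil^nH^{2n}_\dR(\Xx_L/L)$. By lemma \ref{dR}(1), and the comparison over a dense open of $B_L$, there is $x\in X(L(B))$ such that $\zeta-[x]$ is ambient in the $\ell$-adic cohomology of $\Xx_{\overline L}$.

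Suppose $x'\in X(\overline L(B))$ has the same property. Then $[x]-[x']$ is ambient in $\ell$-adic cohomology. Identifying $\overline L$ with $\CC$, we see that it is ambient in Betti cohomology, and hence in de Rham cohomology. So $x'=x$ by lemma \ref{dR}(2). Since $\zeta$ is invariant, this applies to every conjugate of $x$ under $\operatorname{Aut}(\overline L/k)$. The fixed field of this group in $\overline L(B)$ is $k(B)$, so $x\in X(F)$. \qed

\end{document}
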